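\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda_{1,p}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Sharp conformal bounds for the first eigenvalue of the $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the round metrics are the only maximizers of the first eigenvalue $\la$ of the $p$-Laplacian among conformal metrics of fixed volume on $S^m$, provided that $m\ge C_0\max\{p,(p-1)^{-2}\}$ for an absolute constant $C_0$. The linear dependence on $p$ is optimal. The same conclusion holds in every dimension $m\ge3$ for $p$ close to $2$. On an arbitrary closed manifold and for $1<p\le m$, we bound $\la$ by the conformal volume, with a constant that does not depend on the target sphere and is asymptotically optimal as $m\to\infty$ with $p$ bounded.
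\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $m\ge2$, and let $p>1$. The smallest positive $\lambda$ for which the equation $-\operatorname{div}(|du|^{p-2}du)=\lambda|u|^{p-2}u$ has a nonzero solution is
\begin{equation}\label{ray}
\la(M,g)=\inf\left\{\frac{\int_M|du|^p\,dv_g}{\min_{b\in\R}\int_M|u-b|^p\,dv_g}\ \Big|\ u\in W^{1,p}(M)\text{ nonconstant}\right\}.
\end{equation}
This is the characterization of \cite{Ve}, since the minimizing $b$ is the one for which $|u-b|^{p-2}(u-b)$ has mean zero. We are interested in the largest value of the scale invariant quantity $\la(M,g)\Vol(M,g)^{p/m}$ on a conformal class $[g]$.

For $p=2$, Hersch \cite{He} showed that the round metrics are the maximizers on $S^2$. Li and Yau \cite{LY}, and in higher dimensions El Soufi and Ilias \cite{EI}, proved that $\lambda_{1,2}\Vol^{2/m}\le m\,V_n^c(M,[g])^{2/m}$, where $V_n^c$ is the $n$-conformal volume. This is an equality for the round $S^m$. For $1<p\le m$, Matei \cite{Ma} obtained
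\begin{equation}\label{matei}
\la(M,g)\Vol(M,g)^{p/m}\le m^{p/2}(n+1)^{|p/2-1|}\,V_n^c(M,[g])^{p/m},
\end{equation}
and she showed that the left side is unbounded on every conformal class when $p>m$. The same dimensional factor appears in the Reilly type inequalities of Chen and Wei \cite{CW}. Colbois and Provenzano \cite{CP} gave conformal bounds for all variational eigenvalues, with constants that are not sharp. We know of no earlier determination of the supremum for $p\ne2$ and $m\ge3$.

In this paper we improve \eqref{matei} in two ways:

$\bullet$ on the sphere, we replace its constant by the optimal one, $\la(S^m,can)$, and determine the case of equality. This is done for $m\ge C_0\max\{p,(p-1)^{-2}\}$, and for $m\ge3$ and $p$ near $2$ (Theorem \ref{hersch}).

$\bullet$ on any $M$ and for all $1<p\le m$, we remove the dependence on $n$. The new constant is within a factor $\pi^p$ of the optimal one, and within a factor $1+O(m^{-1/4})$ when $p$ is bounded (Theorem \ref{liyau}).

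The obstacle to Hersch's method is that, for $p\ne2$, one conformal transformation cannot in general balance all the first eigenfunctions of the round sphere. We show that the resulting loss is smaller than the gain in H\"older's inequality. For large $p$ we first balance the test functions by transporting the volume measure to a centrally symmetric measure, and we control the cost with Fathi's symmetrized Talagrand inequality \cite{Fa}. An expansion in spherical harmonics then gives the exact result.

\section{The case of the sphere: a Hersch type inequality}

Denote by $G(m)$ the group of conformal diffeomorphisms of $(S^m,can)$.

\begin{theorem}\label{hersch}
There are absolute constants $C_0,\ep_0>0$ with the following property. Suppose that
\begin{itemize}
\item[(a)] $p>1$ and $m\ge C_0\max\{p,(p-1)^{-2}\}$, or
\item[(b)] $m\ge3$ and $|p-2|\le\ep_0$.
\end{itemize}
Then every metric $g\in[can]$ on $S^m$ satisfies
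$$
\la(S^m,g)\Vol(S^m,g)^{p/m}\le\la(S^m,can)\Vol(S^m,can)^{p/m}.
$$
Equality holds if and only if $g$ is a constant multiple of $\gamma^*can$ for some $\gamma\in G(m)$.
\end{theorem}

\begin{remark}
For $p\ge2$, condition (a) reads $p\le m/C_0$. There is no upper bound at all for $p>m$ \cite{Ma}, so this range is optimal up to the value of $C_0$, which we have not computed. We expect the theorem to hold for all $1<p\le m$, but we do not prove this. In particular, our argument does not reach $p=m\ge3$, nor $p\to1$ in a fixed dimension.
\end{remark}

We put $s=p/m$, $p'=p/(p-1)$ and $\lambda=\la(S^m,can)$. The letters $C,c$ denote positive absolute constants that may change from line to line. Unless stated otherwise we assume $s\le s_0$, and ``$p$ is large'' means $p\ge p_1$. The absolute constants $s_0$ and $p_1$ will be adjusted finitely many times.

Let $\sigma$ be the uniform probability measure on $S^m\subset\R^{m+1}$, and let $\E_a$ be the average over $a\in S^m$. For a function $k$ on $[-1,1]$, $\|k\|_\tau$ is the $L^\tau(\sigma)$ norm of $x\mapsto k(x\cdot a)$. Distances, including the quadratic Wasserstein distance $W_2$, are Euclidean.

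Let $\zeta$ be a coordinate of a uniform random point of $S^{m-1}$. We have $\E e^{t\zeta}\le e^{t^2/2m}$ and $\|\zeta\|_\tau\le C\sqrt{\tau/m}$, and the same bounds hold for a coordinate of $S^m$. Moreover
\begin{equation}\label{zeta}
\|\zeta\|_p^{-p}=\frac{\sqrt\pi\,\Gamma(\frac{m+p}2)}{\Gamma(\frac m2)\Gamma(\frac{p+1}2)},\qquad c\sqrt s\le\|\zeta\|_p\le C\sqrt s\quad(1<p\le m).
\end{equation}

\subsection{The eigenfunctions of the round metric}

By \cite{Ma0}, $\lambda$ is the first Dirichlet eigenvalue of a hemisphere. The corresponding positive eigenfunction is unique up to a factor, hence radial. Extending it oddly, we obtain Lipschitz eigenfunctions
$$u_a(x)=f(x\cdot a),\qquad a\in S^m,$$
which we normalize by $\|f\|_p=1$. Put $f^*=|f|^{p-2}f$ and $F(\theta)=f(\sin\theta)$. Let $w=c_m\cos^{m-1}\theta$, with $c\sqrt m\le c_m\le\sqrt m$, be the density of the latitude $\theta$. Then $F$ is odd, $\int|F'|^pw=\lambda$, and
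\begin{equation}\label{ode}
F'(\theta)^{p-1}w(\theta)=\lambda\int_\theta^{\pi/2}F^{p-1}w,\qquad 0\le\theta<\pi/2 .
\end{equation}

\begin{lemma}\label{profile}
{\rm(i)} For all $p>1$ and $m\ge2$, we have $\frac2\pi\|\zeta\|_p^{-1}\le\lambda^{1/p}\le\|\zeta\|_p^{-1}$.

{\rm(ii)} We have $|F(\theta)|\le Ce^{C|\theta|/\sqrt s}$ and $\|f\|_{2p}\le C$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{profile}]
(i) Let $(x,y)$ be a uniform orthonormal pair, so that $\|du_x(y)\|_p=\|\zeta\|_p\|du\|_p$ for any $u$. Taking $u$ linear gives the upper bound. For the lower bound we use the Maurey--Pisier argument \cite{Pi}. Since $u_a$ is odd, the mean of $u_a(y)$ given $x$ is zero. Integrating along the quarter circle from $x$ to $y$, we get
$$1\le\|u_a(x)-u_a(y)\|_p\le\tfrac\pi2\|\zeta\|_p\,\lambda^{1/p}.$$

(ii) On $(0,\pi/2)$ let $q=F/F'$. By \eqref{ode},
\begin{equation}\label{ric}
\begin{aligned}
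(p-1)F''/F'&=(m-1)\tan\theta-\lambda q^{p-1},\\
(p-1)q'&=p-1-(m-1)q\tan\theta+\lambda q^p .
\end{aligned}
\end{equation}
Thus $q''<0$ at every zero of $q'$, so once $q'$ is negative it stays negative. Since $q\to\infty$ at $\pi/2$, it follows that $q'\ge0$. With $\omega=(m-1)/(p-1)$, the function $F'\cos^\omega\theta$ decreases by \eqref{ode}. Hence
\begin{equation}\label{daw}
q(\theta)\ge\int_0^\theta\Big(\frac{\cos\theta}{\cos v}\Big)^{\omega}dv .
\end{equation}
In particular $q\ge\frac12\omega^{-1/2}$ for $\theta\ge\omega^{-1/2}$, and $\omega^{-1/2}\le\sqrt s$.

We claim that $q\ge c\sqrt s$ for $\theta\ge C\sqrt s$. For $p\ge2$ this follows from $\omega^{-1}\ge s/2$. For $p<2$ and $\theta\ge\sqrt s$, the inequality $q'\ge0$ gives $\lambda q^{p-1}\ge(m-1)(\theta-2\sqrt s)$. By (i), this yields $(q/\sqrt s)^{p-1}\ge c(\theta/\sqrt s-2)$, and the claim follows.

At $\theta=C\sqrt s$ we have $F(\theta)^p\int_\theta^{\pi/2}w\le1$. The integral over $[\theta,\theta+m^{-1/2}]$ is already at least $e^{-C'p}$, so $F(\theta)$ is bounded. Together with the claim, this gives the pointwise estimate. The bound on $\|f\|_{2p}$ follows from $w\le\sqrt m\,e^{-(m-1)\theta^2/2}$.
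\end{proof}

By log-convexity of moments,
\begin{equation}\label{mom}
\E_a|f(x\cdot a)|^{p-i}\ge\|f\|_{2p}^{-2i}\qquad(i=1,2,\ \ p\ge i).
\end{equation}
Define $\kappa$ by $\kappa(x\cdot y)=\E_a f(x\cdot a)f^*(y\cdot a)$, so that $|\kappa|\le1=\kappa(1)$. It will be essential that the first constant in the next lemma is less than $1$.

\begin{lemma}\label{kernel}
If $p$ is large, then
$$1-\kappa(r)\le0.99\,(1-r^2)+Ce^{-cp}\qquad\text{for }1/2\le r\le1.$$
Consequently $1-\kappa(x\cdot y)\le2|x-y|^2+Ce^{-cp}$ for all $x,y\in S^m$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{kernel}]
Write $\theta=\eta\sqrt s$. As $p\to\infty$ and $s\to0$, the right side of \eqref{daw} divided by $\theta$ tends to $\int_0^1e^{-\eta^2(1-v^2)/2}dv$, uniformly for $0<\eta\le\sqrt2$. This limit is at least
$$e^{-1}\int_0^1e^{v^2}dv\ge e^{-1}\Big(1+\frac13+\frac1{10}+\frac1{42}\Big)>0.535 .$$
So we may assume that $q\ge0.53\tan\theta$ on $(0,\sqrt{2s}\,]$. Put $t_1=\sin\sqrt{2s}$. We need three facts about $f$.

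First, $tf'(t)/f(t)=\tan\theta/q<1.9$ on $(0,t_1]$. Therefore
\begin{equation}\label{k1}
f^*(t)f(rt)\ge r^{1.9}|f(t)|^p\qquad(|t|\le t_1,\ 0\le r\le1).
\end{equation}

Second, let $\theta_0=1.4\sqrt s$. For $\theta\ge\theta_0$, monotonicity of $q$ gives
$$p/q\le m\theta_0/(0.53\cdot1.96)\le(m-1)\theta_0 .$$
Thus $(\log F^pw)'\le-(m-1)(\theta-\theta_0)$. Increasing any $\theta\ge\theta_0$ by $(\sqrt2-1.4)\sqrt s$ therefore multiplies $F^pw$ by at most $e^{-cp}$, and
\begin{equation}\label{k2}
\int_{|\theta|>\sqrt{2s}}|F|^pw\le e^{-cp}.
\end{equation}

Third, let $0\le\theta\le3\sqrt s$. By \eqref{ode} we have $\lambda q^{p-1}\le w(\theta)/\int_\theta^{\pi/2}w$. This is at most $C\sqrt{pm}$, because $w$ varies by a bounded factor on $[\theta,\theta+(pm)^{-1/2}]$. By \eqref{ric}, $|F''/F'|\le C/\sqrt s$. So on $[0,3\sqrt s]$ the function $F'$ is comparable to its mean, which is at most $C/\sqrt s$ by Lemma \ref{profile}. We conclude that
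\begin{equation}\label{k3}
|f''(t)|\le C/s\qquad(|t|\le2t_1).
\end{equation}

Now let $x\cdot y=r$ and $t=y\cdot a$. We may write $x\cdot a=rt+\sqrt{(1-r^2)(1-t^2)}\,\zeta$ with $\zeta$ independent of $t$. Let $\mathcal N$ be the event $\{|t|\le t_1,\ |\zeta|\le t_1\}$. By \eqref{k2} and the tail bound for $\zeta$, we have $\E|f(t)|^p1_{\mathcal N^c}\le Ce^{-cp}$. By H\"older's inequality, the contribution of $\mathcal N^c$ to $\kappa(r)$ is then at most $Ce^{-cp}$ in absolute value.

On $\mathcal N$ we expand $f$ at $rt$. The linear term has mean zero, by the symmetry of $\zeta$. Using \eqref{k1}, \eqref{k3} and $\E\zeta^2=1/m$, we obtain
$$\kappa(r)\ge r^{1.9}-C(1-r^2)/p-Ce^{-cp}.$$
The ratio $(1-v^{0.95})/(1-v)$ decreases on $[1/4,1)$ and is less than $0.98$ at $v=1/4$. This proves the first assertion. The second follows from $1-r^2\le|x-y|^2$ when $r\ge1/2$, and from $|\kappa|\le1$ when $r<1/2$.
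\end{proof}

\subsection{The loss due to centering}

After rescaling, we write $g=\rho^{2/m}can$, where $\mu=\rho\sigma$ is a probability measure. By Hersch's lemma \cite{He,LY}, after pulling $g$ back by an element of $G(m)$ we may assume that
$$\int x\,d\mu=0 .$$
Put $J(u)=\min_b\int|u-b|^pd\mu$. For the rest of this section we suppose that $\la(S^m,g)\ge\lambda$, that is,
\begin{equation}\label{hyp}
\lambda J(u)\le\int|du|^p\rho^{1-s}d\sigma\qquad\text{for all Lipschitz }u .
\end{equation}
We must show that $\rho\equiv1$. Set
$$Z=\int\rho^{1-s}d\sigma,\qquad D=-\log Z,\qquad H=\int(\sqrt\rho-1)^2d\sigma\le2 .$$
For $s\le1/2$ the arithmetic-geometric mean inequality gives $\rho^{1-s}\le(1-2s)\rho+2s\sqrt\rho$. For $1/2\le s<1$ it gives $\rho^{1-s}\le2s-1+2(1-s)\sqrt\rho$. Hence, for all $0<s<1$,
\begin{equation}\label{gain}
\min\{s,1-s\}\,H\le1-Z\le D .
\end{equation}

Write $k*\mu(a)=\int k(x\cdot a)\,d\mu(x)$, and define
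$$B=f^**\mu,\qquad\Psi=|f|^p*\mu,\qquad A=(|f|^{p-2}1_{t>0})*\mu .$$
For $p<2$ we set $A\equiv1$ instead. Let $\alpha=\E_aA$ and $\mathcal V=\|\Psi-1\|_2^2+\|A-\alpha\|_2^2$, with norms in $L^2(\sigma)$.

\begin{lemma}\label{loss}
For any $1<p\le m$, with $C$ depending only on an upper bound for $\|f\|_{2p}$,
$$1-Z\le Cp'\|B\|_2^2+C\min\{\mathcal V,\ p\|B\|_2\sqrt{\mathcal V}\}.$$
\end{lemma}

\begin{proof}[Proof of Lemma \ref{loss}]
We have $\E_a\Psi=1$, and \eqref{hyp} gives $\E_aJ(u_a)\le Z$. So $1-Z\le\E_a[\Psi-J(u_a)]$. Let $b=b(a)$ attain $J(u_a)$. The triangle inequality gives $|b|\le2\Psi^{1/p}$. Let $\mathcal B$ be the set of $a$ where $\Psi(a)\ge2$ or $\min\{A(a),A(-a)\}\le\alpha/2$. Since $\alpha\ge c$ by \eqref{mom}, Chebyshev's inequality gives $\sigma(\mathcal B)\le C\mathcal V$. Hence $\int_{\mathcal B}(1+\Psi)^2d\sigma\le C\mathcal V$.

We always have $\Psi-J(u_a)\le\Psi$, and convexity gives $\Psi-J(u_a)\le p|b||B|\le2p(1+\Psi)|B|$. So the contribution of $\mathcal B$ is bounded by the second term in the statement.

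Let $a\notin\mathcal B$. By Taylor's formula, the nonnegative quantity $|u_a-b|^p-|u_a|^p+pb|u_a|^{p-2}u_a$ is at least $\frac12p(p-1)b^2$ times
$$|u_a|^{p-2}1_{\{bu_a<0\}}\quad\text{if }p\ge2,\qquad(|u_a|+|b|)^{p-2}\quad\text{if }p<2 .$$
For $b\ne0$, the $\mu$-integral of the first factor is at least $\alpha/2$. That of the second is at least $1/6$, by Jensen's inequality and $\Psi<2$. Thus $\Psi-J(u_a)\le p|b||B|-cp(p-1)b^2\le Cp'B^2$.
\end{proof}

The next lemma follows the iteration of Gromov and Milman \cite{GM}.

\begin{lemma}\label{crude}
If $\mu(U),\mu(U')\ge e^{-\ell}$, then $\dist(U,U')\le C\sqrt s\,(1+\ell/p)$. For $y\in S^m$ and $\tau\ge1$, the function $x\mapsto x\cdot y$ has norm at most $C\sqrt s\,(1+\tau/p)$ in $L^\tau(\mu+\sigma)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{crude}]
By Lemma \ref{profile}(i) we can choose $\ep=C\sqrt s\ge\max\{2e\lambda^{-1/p},3\sqrt s\}$. Let $\xi$ be $1$-Lipschitz with $\mu$-median $0$, and put $\pi_j=\mu(\xi>j\ep)$. Applying \eqref{hyp} to $\min\{(\xi-j\ep)_+,\ep\}$ gives
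$$\lambda(\ep/2)^p\pi_{j+1}\le\int_{\xi>j\ep}\rho^{1-s}d\sigma\le\pi_j^{1-s}.$$
So $\pi_{j+1}\le e^{-p}\pi_j^{1-s}$, and by induction $\pi_j\le e^{-pj/2}$ for $j\le1/s$. For larger $j$ we have $j\ep>2$ and $\pi_j=0$. The same bound holds for $-\xi$.

Subtracting medians, we apply this to $\dist(\cdot,U)$ to get the first assertion. We apply it to $x\cdot y$, which has $\mu$-mean zero, to get the second for $\mu$. For $\sigma$ it follows from $\sqrt{\tau/m}\le\sqrt s\,(1+\tau/p)$.
\end{proof}

We recall some facts on spherical harmonics \cite{Mu}. Let $d_j$ be the dimension of the harmonics of degree $j$, and let $\rho_j$ be the component of $\rho$ in that space. Note that $\rho_1=0$. The zonal polynomials are $P_j(r)=\E(r+i\sqrt{1-r^2}\,\zeta)^j$. Since $r^2+(1-r^2)\zeta^2\le1$, they satisfy
\begin{equation}\label{legendre}
|P_j(r)|\le\min\{1,\ \E(|r|+|\zeta|)^N\}\qquad(j\ge N).
\end{equation}
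With $\hat k_j=\E_a(kP_j)(x\cdot a)$, the Funk--Hecke formula gives
$$\|k\|_2^2=\sum_jd_j\hat k_j^2,\qquad\|k*\mu-\hat k_0\|_2^2=\sum_{j\ge2}\hat k_j^2\|\rho_j\|_2^2 .$$
The three kernels that define $B,\Psi,A$ satisfy $\|k\|_1\le1$ and $\|k\|_2\le C^p$, by Lemma \ref{profile}.

\begin{lemma}\label{tail}
For $N\ge1$,
$$\sum_{j\ge N}\hat k_j^2\|\rho_j\|_2^2\le H\|k\|_2^2\,\big(C\sqrt s\,(1+N/p)\big)^N .$$
For any value of $s$, the left side is at most $4H\|k\|_2^2$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{tail}]
By the addition formula, the sum equals
$$\iint\mathcal K(x\cdot y)(\rho(x)-1)(\rho(y)-1)\,d\sigma\,d\sigma,\qquad\mathcal K=\sum_{j\ge N}d_j\hat k_j^2P_j .$$
We have $|\rho-1|\le|\sqrt\rho-1|\sqrt{2(\rho+1)}$. By the Cauchy--Schwarz inequality, the integral is at most $2H$ times the norm of $\mathcal K(x\cdot y)$ in $L^2((\mu+\sigma)^{\otimes2})$. The first bound now follows from \eqref{legendre} and Lemma \ref{crude} with $\tau=2N$. The second follows from $|\mathcal K|\le\|k\|_2^2$.
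\end{proof}

\subsection{Balancing by transport}

The lemmas above suffice when $p$ is bounded. For large $p$ we must first show that $\mu$ is close to $\sigma$. In this subsection $p$ is large.

\begin{lemma}\label{couple}
Let $X_1,X_2,Y$ be random points of $S^m$. Suppose that $Y$ and $-Y$ have the same law, and that the laws of $X_1$ and $X_2$ are at most $K\mu$. Then every $L$-Lipschitz function $\xi$ satisfies
$$\frac12\E\big[\kappa(X_1\cdot Y)+\kappa(X_2\cdot Y)\big]+\frac{\|f^*\|_1}2\,\E\big[\xi(X_1)-\xi(X_2)\big]\le(KZ)^{1/p}(1+CsL^2).$$
\end{lemma}

\begin{proof}[Proof of Lemma \ref{couple}]
Fix $a$, put $u=u_a+\xi$, and let $f^*_\pm$ be the positive and negative parts of $f^*$. Consider
$$I(a)=\E\big[u(X_1)f^*_+(Y\cdot a)-u(X_2)f^*_-(Y\cdot a)\big].$$
Using the symmetry $a\mapsto-a$, we see that $\E_aI(a)$ is the left side of the inequality.

Since $\E f^*(Y\cdot a)=0$, the value $I(a)$ is unchanged if we replace $u$ by $u-b$, where $b$ attains $J(u)$. H\"older's inequality then gives
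\begin{align*}
I(a)&\le\big(\E(u(X_1)-b)_+^p+\E(u(X_2)-b)_-^p\big)^{1/p}\big(\E|f(Y\cdot a)|^p\big)^{1/p'}\\
&\le(KJ(u))^{1/p}\big(\E|f(Y\cdot a)|^p\big)^{1/p'}.
\end{align*}
Therefore $\E_aI(a)\le(K\,\E_aJ(u_a+\xi))^{1/p}$.

At a fixed point $x$ we have $du_a=F'(\theta)e$, where $e$ is a uniform unit covector independent of $\theta$. Put $v=|d\xi|$ and $T=F'(\theta)^2+v^2$. The bound $\E e^{t\zeta}\le e^{t^2/2m}$ gives
$$\E_e|F'e+d\xi|^p\le T^{p/2}\,\E e^{pF'v\zeta/T}\le\big(Te^{sv^2/T}\big)^{p/2}\le(F'^2+3v^2)^{p/2}.$$
By Minkowski's inequality, $\E_a|d(u_a+\xi)|^p\le(\lambda^{2/p}+3L^2)^{p/2}$. We conclude by \eqref{hyp} and $\lambda^{-2/p}\le Cs$.
\end{proof}

We will use two transport inequalities, in which $\Ent$ is the relative entropy. The first is Talagrand's inequality on the sphere \cite{OV}:
$$W_2(\nu,\sigma)^2\le\tfrac2{m-1}\Ent(\nu|\sigma).$$
The second is Fathi's inequality \cite[Theorem 1.1]{Fa}. If $\gamma$ is the standard Gaussian measure on $\R^{m+1}$, and $\nu_1,\nu_2$ are probability measures such that $\nu_1$ has barycenter $0$, then
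\begin{equation}\label{fathi}
W_2(\nu_1,\nu_2)^2\le2\Ent(\nu_1|\gamma)+2\Ent(\nu_2|\gamma).
\end{equation}

\begin{lemma}\label{global}
We have $D\le Cs+Cpe^{-cp}$. Moreover, put $\Lambda=\sqrt{1+D/s}$. Every closed set $S$ with $\sigma(S)\ge1/2$ satisfies
\begin{equation}\label{near}
\|\dist(\cdot,S)\|_{L^{2j}(\mu)}\le C\Lambda\sqrt{j/m}\qquad(1\le j\le p).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{global}]
We denote by $\check\mu$ the image of a measure $\mu$ under $x\mapsto-x$. Put
$$z=Z^{1/p},\qquad\delta=\tfrac14W_2(\mu,\check\mu)^2,\qquad\nu=Z^{-1}\rho^{1-s}\sigma .$$
Since $\mu$ has barycenter $0$, the independent coupling shows that $\delta\le1/2$. Also, $0\le\Ent(\nu|\mu)=D-s\int\log\rho\,d\nu$. Hence
\begin{equation}\label{ent}
\Ent(\nu|\sigma)=D+(1-s)\int\log\rho\,d\nu\le D/s,\qquad W_2(\nu,\sigma)^2\le CD/p .
\end{equation}

$\bullet$ \emph{Step 1: a lower bound for $\delta$.} Take an optimal coupling $(X,X')$ of $\mu$ and $\check\mu$. By averaging, we may assume that its law is invariant under $(X,X')\mapsto(-X',-X)$. Condition on the event $|X-X'|^2\le3$. This event has probability at least $1-4\delta/3\ge1/3$, and conditioning on it does not increase the mean of $|X-X'|^2$.

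The point $Y=(X+X')/|X+X'|$ now has a symmetric law, and $r=X\cdot Y$ satisfies $r\ge1/2$ and $1-r^2=|X-X'|^2/4$. Apply Lemma \ref{couple} with $X_1=X_2=X$, $\xi=0$ and $K=(1-4\delta/3)^{-1}$, so that $K^{1/p}\le1+C\delta/p$. With Lemma \ref{kernel} we get
\begin{equation}\label{lower}
1-z\le(0.99+C/p)\,\delta+Ce^{-cp}\le0.995\,\delta+Ce^{-cp}.
\end{equation}
In particular $z\ge1/3$. It follows that $D\le2p$ and $1-z\ge D/2p$.

$\bullet$ \emph{Step 2: improved concentration.} Let $h(\ell)=\sqrt{\ell/m}+\ell/\sqrt{pm}$. Let $\Omega$ be the smallest number such that
$$\dist(U,U')\le\Omega\,h(\ell)\qquad\text{whenever }\ \ell\ge1+D\ \text{ and }\ \mu(U),\mu(U')\ge e^{-\ell}.$$
It is finite because the sphere is bounded. We will show that $\Omega\le C$.

Fix such $U$ and $\ell$, and let $\mu_U$ be the normalized restriction of $\mu$ to $U$. We claim that
\begin{equation}\label{w2}
W_2(\mu_U,\nu)\le C\Omega\,h(\ell).
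\end{equation}
H\"older's inequality gives $\nu(E)\le\mu(E)^{1/2}/Z$ for every $E$. So if $\mu_U(E)\ge v$ and $\nu(E')\ge v$, then both sets have $\mu$-measure at least $v^2e^{-2\ell}$. Their distance is therefore at most
$$\Delta(v)=2(1+\log(1/v))\,\Omega\,h(\ell).$$
Let $\varphi,\psi$ be continuous with $\varphi(x)-\psi(y)\le|x-y|^2$, and let $\varphi^\sharp,\psi^\sharp$ be their quantile functions under $\mu_U$ and $\nu$. The sets $\{\varphi\ge\varphi^\sharp(v)\}$ and $\{\psi\le\psi^\sharp(v)\}$ have measures at least $1-v$ and $v$ respectively. Hence $\varphi^\sharp(v)-\psi^\sharp(v)\le\Delta(\min\{v,1-v\})^2$. Integrating over $v\in(0,1)$ and using Kantorovich duality, we obtain \eqref{w2}.

Now let $U,U',\ell$ be as in the definition of $\Omega$, and put $R=\dist(U,U')$. If $\ell\ge p$, then $R\le Ch(\ell)$ by Lemma \ref{crude}. If $\ell\le p$, take $Y$ with law $\sigma$, and couple it optimally with $X_1$ of law $\mu_U$ and with $X_2$ of law $\mu_{U'}$. By \eqref{w2} and \eqref{ent},
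$$\E|X_i-Y|^2\le C\Omega^2\ell/m+C\ell/p .$$
Apply Lemma \ref{couple} with $K=e^\ell$ and $\xi=L\dist(\cdot,U')$. By Lemma \ref{kernel} and \eqref{mom},
$$cLR\le C\big(\ell/p+\Omega^2\ell/m+sL^2\big).$$
Choosing for $L$ a small multiple of $R/s$, we get $R^2\le C(1+s\Omega^2)\ell/m$. In both cases $R^2\le C(1+s\Omega^2)h(\ell)^2$. Thus $\Omega^2\le C+Cs\Omega^2$, and $\Omega\le C$.

Taking $U=S^m$ and $\ell=1+D\le3p$ in \eqref{w2} now gives
\begin{equation}\label{munu}
W_2(\mu,\nu)\le C\sqrt{(1+D)/m}.
\end{equation}

$\bullet$ \emph{Step 3: an upper bound for $\delta$.} Let $X$ have law $\nu$, and let $G$ be an independent standard Gaussian vector in $\R^{m+1}$. Let $\tilde\nu$ be the law of $z^{-1}|G|X$. In polar coordinates, and using $D/s=-m\log z$, we find
$$\Ent(\tilde\nu|\gamma)=\Ent(\nu|\sigma)+\tfrac{m+1}2(z^{-2}-1+2\log z)\le\tfrac{m+1}2(z^{-2}-1).$$
Since $\mu$ has barycenter $0$, the barycenter of $\tilde\nu$ has norm at most $z^{-1}\sqrt{m+1}\,W_2(\mu,\nu)$. Translating this barycenter to $0$ does not increase the entropy.

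Apply \eqref{fathi} to the translate and its reflection, and multiply all lengths by $z/\sqrt{m+1}$. Since $|G|/\sqrt{m+1}$ is within $C/\sqrt m$ of $1$ in $L^2$, we get
$$W_2(\nu,\check\nu)\le\sqrt{2(1-z^2)}+2W_2(\mu,\nu)+C/\sqrt m .$$
With \eqref{munu} and $1-z^2\le2(1-z)$, this gives $\sqrt\delta\le\sqrt{1-z}+C\sqrt{(1+D)/m}$. Hence
$$\delta\le1.001\,(1-z)+C(1+D)/m .$$
We insert this in \eqref{lower} and use $0.995\cdot1.001<1$ to obtain
$$D/2p\le1-z\le C(1+D)/m+Ce^{-cp}.$$
Since $s$ is small, $D\le Cs+Cpe^{-cp}$. In particular we may assume $D\le1$.

$\bullet$ \emph{Step 4: proof of \eqref{near}.} Let $\xi=\dist(\cdot,S)$. By L\'evy's concentration inequality, $\int\xi\,d\sigma\le C/\sqrt m$. So \eqref{ent} and \eqref{munu} give $\int\xi\,d\mu\le C\Lambda/\sqrt m$, and therefore $\mu(\xi\le2C\Lambda/\sqrt m)\ge1/2$. By Step 2,
$$\mu\big(\xi>C\Lambda/\sqrt m+Ch(\ell)\big)\le e^{-\ell}\qquad(\ell\ge2).$$
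Integrating this bound gives \eqref{near}, because $h(j)\le2\sqrt{j/m}$ for $j\le p$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{hersch}]
By \eqref{gain}, it suffices to prove that $D=0$ or that $H=0$. Either gives $\rho\equiv1$, which proves both the inequality and the description of equality. Cases 1 and 2 below cover (a).

$\bullet$ \emph{Case 1: $p\ge p_1$ and $s\le s_0$.} Let $Q$ be a homogeneous harmonic polynomial of degree $2\le j\le p$ with $\|Q\|_{L^2(\sigma)}=1$. We first show that
\begin{equation}\label{poly}
\|Q\|_{L^2(\mu)}\le(C\Lambda)^j .
\end{equation}
A homogeneous harmonic polynomial $P$ of degree $i$ satisfies $\int|\nabla P|^2d\sigma=i(2i+m-1)\int P^2d\sigma$, where $\nabla$ is the Euclidean gradient. By iteration, $\int|\nabla^iQ|^2d\sigma\le(3mj)^i$ in Hilbert--Schmidt norm. Hence the set
$$S=\Big\{y\in S^m\ \Big|\ \sum_{i=0}^j(3mj)^{-i}|\nabla^iQ(y)|^2\le2(j+1)\Big\}$$
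has $\sigma(S)\ge1/2$. Taylor's formula at the nearest point of $S$ gives
$$|Q(x)|\le\sqrt{2(j+1)}\,\sum_{i=0}^j\frac1{i!}\big(\sqrt{3mj}\,\dist(x,S)\big)^i .$$
By \eqref{near}, the $L^2(\mu)$ norm of the sum is at most $\sum_{i\le j}(Cj\Lambda)^i/i!\le\Lambda^je^{Cj}$. This proves \eqref{poly}.

Since $\int Q(\rho-1)\,d\sigma\le\sqrt{2H}\,\|Q\|_{L^2(\mu+\sigma)}$, we deduce that
$$\|\rho_j\|_2^2\le H(C\Lambda^2)^j\qquad(2\le j\le p).$$

Let $k$ be one of the three kernels, and put $\tau=2p/j\ge2$. By interpolation, $\|k\|_{\tau'}\le\|k\|_1^{1-2/\tau}\|k\|_2^{2/\tau}\le C^j$. By \eqref{legendre}, $\|P_j\|_\tau\le(C\sqrt s)^j$. Hence $\hat k_j^2\le(Cs)^j$ for $j\le p$. For the degrees $j>p$ we use Lemma \ref{tail} with $N=\lfloor p\rfloor+1\ge4$. It bounds their contribution by $HC^p(C\sqrt s)^N\le C'Hs^2$.

By Lemma \ref{global}, $s\Lambda^2=s+D$ is as small as we wish when $p_1$ is large and $s_0$ is small. Therefore
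$$\|B\|_2^2+\mathcal V\le CH\sum_{j\ge2}\big(C(s+D)\big)^j+CHs^2\le CH(s+D)^2\le C(s+D)D .$$
The last step uses $sH\le D$ and $H\le2$. Lemma \ref{loss} now gives
$$D/2\le1-Z\le C(s+D)D,$$
which forces $D=0$. The constants $p_1$ and $s_0$ are fixed from now on.

$\bullet$ \emph{Case 2: $1<p\le p_1$.} Here the constants may depend on $p_1$. The kernel $f^*$ is odd and $\rho_1=0$, so $B$ contains only harmonics of degree at least $3$. Lemma \ref{tail} with $N=3$ and $N=2$ gives $\|B\|_2^2\le CHs^{3/2}$ and $\mathcal V\le CHs$. By \eqref{gain} and Lemma \ref{loss},
$$sH\le C\big(p'\sqrt s+s^{1/4}\big)\,sH .$$
If $m\ge C_0\max\{p,(p-1)^{-2}\}$ with $C_0$ large enough, then the factor in front of $sH$ on the right is less than $1$. Thus $H=0$.

$\bullet$ \emph{Case 3: condition {\rm(b)}.} In view of (a), only finitely many dimensions remain. So we fix $m\ge3$ and let $p\to2$; now $s$ need not be small.

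By \eqref{ode} and Lemma \ref{profile}(i), the functions $F/\max F$ are uniformly Lipschitz. Any uniform limit of them is odd and nondecreasing, has maximum $1$, and solves \eqref{ode} for $p=2$ with some positive eigenvalue. It is thus the first Dirichlet eigenfunction of the hemisphere, $\sin\theta$. Consequently $\|f\|_{2p}$ stays bounded, and $f^*$ tends uniformly to a linear function.

Subtracting a linear function from $f^*$ does not change $B$. The second bound of Lemma \ref{tail} therefore gives $\|B\|_2^2\le o(1)H$ and $\mathcal V\le C_mH$, uniformly in $\rho$. By \eqref{gain} and Lemma \ref{loss}, $\min\{s,1-s\}H\le o(1)H$. Since $s\to2/m<1$, we get $H=0$ for $p$ close to $2$.
\end{proof}

\section{The case of an arbitrary manifold: Li--Yau type upper bounds}

Recall from \cite{LY} that
$$V_n^c(M,[g])=\inf_\phi\sup_{\gamma\in G(n)}\Vol\big(M,(\gamma\circ\phi)^*can\big),$$
where $\phi$ runs over the conformal immersions of $(M,g)$ into $S^n$. The infimum is $\infty$ if there are none.

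\begin{theorem}\label{liyau}
Let $(M,g)$ be a closed connected $m$-dimensional manifold of volume one, and let $1<p\le m$. Put $b_p=\max\{2^{2-p},2^{p/2-1}\}$. Then, for every $n$,
\begin{equation}\label{explicit}
\la(M,g)\le b_p\,\frac{\sqrt\pi\,\Gamma(\frac{m+p}2)}{\Gamma(\frac m2)\Gamma(\frac{p+1}2)}\,V_n^c(M,[g])^{p/m}.
\end{equation}
Moreover, if $p\le P$, then
\begin{equation}\label{asymp}
\la(M,g)\le\big(1+C_Pm^{-1/4}\big)\,\la(S^m,can)\,V_n^c(M,[g])^{p/m},
\end{equation}
where $C_P$ depends only on $P$.
\end{theorem}

\begin{remark}
The round sphere with $n=m$ shows that no constant smaller than $\la(S^m,can)$ is possible. So \eqref{asymp} is asymptotically optimal. By \eqref{zeta} and Lemma \ref{profile}(i), the constant in \eqref{explicit} is at most $\pi^p\la(S^m,can)$.
\end{remark}

\begin{remark}
For $p=2$, \eqref{explicit} is the inequality of \cite{LY,EI}. For $p>2$, its constant is at most $2^{p/2-1}m^{p/2}$, which is smaller than the constant in \eqref{matei} for every $n\ge m$.
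\end{remark}

\begin{proof}[Proof of Theorem \ref{liyau}]
Let $\phi:M\to S^n$ be a conformal immersion. By Hersch's lemma, after composing with an element of $G(n)$ we may assume that $\int_M\phi\,dv_g=0$. Write $\phi^*can=\Theta^2g$ and $V=\int_M\Theta^m$, so that $\int_M\Theta^p\le V^{p/m}$. It suffices to prove both inequalities with $V$ in place of $V_n^c$.

Let $G$ and $G_i$ be standard Gaussian vectors in $\R^{n+1}$ and $\R^i$. At each point of $M$, the variable $G\cdot\phi$ is standard normal. It is independent of $d(G\cdot\phi)$, whose norm has the law of $\Theta|G_m|$. We write $J(u)=\min_b\int_M|u-b|^p$.

$\bullet$ \emph{Proof of \eqref{explicit}.} The operator $u\mapsto u(x)-u(y)$ has norm at most $2$, $\sqrt2$ and $2$ on $L^1$, $L^2$ and $L^\infty$ respectively. By the Riesz--Thorin theorem,
$$\iint|u(x)-u(y)|^p\le2^{\max\{1,p-1\}}J(u).$$
We have $\iint|\phi(x)-\phi(y)|^2=2$ and $|\phi(x)-\phi(y)|\le2$. So $\iint|\phi(x)-\phi(y)|^p$ is at least $2^{p/2}$ when $p\ge2$, and at least $2^{p-1}$ when $p\le2$. For $u=G\cdot\phi$ it follows that
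$$\E J(u)\ge b_p^{-1}\,\E|G_1|^p,\qquad\E\int_M|du|^p\le\E|G_m|^p\,V^{p/m}.$$
Since $\E|G_m|^p/\E|G_1|^p=\|\zeta\|_p^{-p}$, inequality \eqref{explicit} follows from \eqref{ray} and \eqref{zeta}.

$\bullet$ \emph{Proof of \eqref{asymp}.} Keep the notation $\lambda$, $F$, $w$ of Section 2. By \eqref{explicit} we may assume that $m$ is large in terms of $P$. We may also assume that $\la(M,g)\ge\lambda V^{p/m}$.

For a unit vector $e$, \eqref{ray} then gives $J(e\cdot\phi)\le1/\lambda$. As $e\cdot\phi$ has mean zero,
\begin{equation}\label{first}
\int_M|e\cdot\phi|\le2\lambda^{-1/p}\le C_Pm^{-1/2}.
\end{equation}

Let $T$ be the increasing map that sends the standard normal law to $w\,d\theta$. Since $-(\log w)''\ge m-1$, Caffarelli's contraction theorem \cite{Ca} gives $T'\le(m-1)^{-1/2}$. The odd function $k=F\circ T$ therefore satisfies
$$\E|k(G_1)|^p=1,\qquad\E|k(G_1)|^{2p}\le C_P,\qquad\E|k'(G_1)|^p\le\lambda(m-1)^{-p/2}.$$
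For $u=k(G\cdot\phi)$ we obtain
$$\E\int_M|du|^p\le\lambda(m-1)^{-p/2}\,\E|G_m|^p\,V^{p/m}\le(1+C_P/m)\,\lambda V^{p/m}.$$

Put $\Psi=\int_M|u|^p$ and $B=\int_M|u|^{p-2}u$, so that $\E\Psi=1$ and $\E\Psi^2\le C_P$. Let $\beta_j$ be the coefficients of $|k|^{p-2}k$ in the orthonormal Hermite basis. By Mehler's formula,
$$\E B^2=\sum_{j\text{ odd}}\beta_j^2\iint(\phi(x)\cdot\phi(y))^j\le C_P\iint|\phi(x)\cdot\phi(y)|\le C_Pm^{-1/2},$$
where the last step is \eqref{first}. As in the proof of Lemma \ref{loss}, $J(u)\ge\Psi-2p(1+\Psi)|B|$. Hence $\E J(u)\ge1-C_Pm^{-1/4}$, and \eqref{asymp} follows from \eqref{ray}.
\end{proof}

\end{document}
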